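# When is the completion of a flat module flat?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a commutative noetherian ring, the adic completion of a flat module is flat, and so is the limit of a flat adic system. We determine all pairs $(A,\mathfrak a)$ for which these statements hold. The ring need not be commutative and the ideal need not be finitely generated. The answer consists of a coherence condition and a descending chain condition. For a finitely generated ideal in a commutative coherent ring it reduces to the Artin–Rees property for finitely generated ideals, but in general that property is not necessary. We also solve the corresponding problem for adic flatness, and settle two questions left open by Yekutieli.

## 1. Introduction

Let $A$ be an associative unital ring and $\mathfrak a$ a two-sided ideal. Put $A_n=A/\mathfrak a^n$ for $n\ge0$. The completion of a left module $M$ is $\widehat M=\varprojlim M/\mathfrak a^nM$.

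A *tower* is a sequence of left $A_n$-modules $M_n$ with surjective $A$-linear maps $M_{n+1}\to M_n$. It is an *adic system* if each of these maps has kernel $\mathfrak a^nM_{n+1}$. It is *flat* if each $M_n$ is flat over $A_n$. Every module $M$ *induces* the adic system $(M/\mathfrak a^nM)$.

For commutative $A$, a module $M$ is *$\mathfrak a$-adically flat* if $\operatorname{Tor}_i^A(N,M)=0$ for all $i>0$ and all $\mathfrak a$-torsion modules $N$.

### Previous results

* **Noetherian rings.** If $A$ is commutative noetherian, the limit of a flat adic system is flat [Ye, Theorem 0.6(2)]. The Stacks Project proves this for all flat towers [SP, Tag 0912]. There are versions for centrally generated ideals in right noetherian rings [P1, §3.3] and for Noether algebras [KN, Proposition A.3].
* **Adic flatness.** If $A$ is commutative and $\mathfrak a$ is weakly proregular, completion preserves adic flatness, and limits of flat adic systems are adically flat [Ye, Theorems 0.4 and 0.6(1)]. Positselski [P2] proved the converse for finitely generated $\mathfrak a$. Weak proregularity does not give actual flatness [Ye, Theorem 6.2].
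* **Sufficient conditions over non-noetherian rings.** Fujiwara, Gabber and Kato [FGK] study flatness of completions for rings that are noetherian outside a finitely generated ideal. Chiu, de Fernex and Docampo show that $\widehat A$ is flat when $A$ is coherent and has an Artin–Rees property [CFD, Proposition 4.4]. Further criteria of Artin–Rees type appear in [Ze, §3.1] and the appendix of [HIS].

To my knowledge, no necessary and sufficient condition for the preservation of flatness was known, even for coherent rings.

### New results

Call a sequence in $A^r$ or $\widehat A^{\,r}$ *null* if its image in each $A_n^r$ is eventually zero. Consider two conditions on $(A,\mathfrak a)$.

> **(R)** Let $\varphi\in A^{1\times r}$, and let $(k_j)$ be a null sequence in $A^r$ with $\varphi k_j=0$. Then there are a matrix $\psi\in A^{r\times s}$ with $\varphi\psi=0$ and a null sequence $(c_j)$ in $\widehat A^{\,s}$ such that $k_j=\psi c_j$ in $\widehat A^{\,r}$ for all $j$.

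> **(D)** Let $E=E_0,E_1,E_2,\dots$ be finitely generated right ideals with $E_n\subseteq\mathfrak a^n$ and $E_{n+1}\subseteq E_n+E\mathfrak a^n$. Then for each $c$ we have $E_n\subseteq E\mathfrak a^c$ for all large $n$.

If $\mathfrak a$ is finitely generated as a right ideal, (D) has a simpler equivalent form (Lemma 3.2).

> **(D′)** If $J_0\supseteq J_1\supseteq\cdots$ are finitely generated right ideals with $J_n\subseteq\mathfrak a^n$, then $J_n\subseteq J_0\mathfrak a$ for some $n$.

The main result is the following.

**Theorem A.** *For any ring $A$ and any two-sided ideal $\mathfrak a$, the following are equivalent.*

1. *The limit of every flat adic system is flat over $A$.*
2. *The completion of every flat left module is flat over $A$.*
3. *The completion of every countably presented flat left module is flat over $A$.*
4. *Conditions* (R) *and* (D) *hold.*

We then say that $(A,\mathfrak a)$ *preserves flatness*. One consequence is that the classical Artin–Rees property suffices by itself, without completeness, commutativity or any finiteness assumption.

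**Theorem B.** *Suppose that for every right ideal $J$ there is an $n$ with $J\cap\mathfrak a^n\subseteq J\mathfrak a$. Then $(A,\mathfrak a)$ preserves flatness.*

For finitely generated ideals in commutative rings, we also find the exact range of the stronger statement [SP, Tag 0912].

**Theorem C.** *Let $A$ be commutative and $\mathfrak a$ finitely generated. The following are equivalent.*

1. *The limit of every flat tower is flat.*
2. *The completion of the single module $A^{\mathbb N}/A^{(\mathbb N)}$ is flat.*
3. *For every matrix $\varphi\in A^{t\times r}$ and every sequence $(x_j)$ in $A^r$ with $(\varphi x_j)$ null, there is $\psi\in A^{r\times s}$ with $\varphi\psi=0$ such that, for each $c$, we have $x_j\in\psi A^s+\mathfrak a^cA^r$ for all large $j$.*

**Theorem D.** *Let $A$ be commutative and coherent, and let $\mathfrak a$ be finitely generated. The following are equivalent.*

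1. *$(A,\mathfrak a)$ preserves flatness.*
2. *The limit of every flat tower is flat.*
3. *For every finitely generated ideal $J$ there is an $n$ with $J\cap\mathfrak a^n\subseteq\mathfrak aJ$.*
4. *$(A_{\mathfrak m},\mathfrak a_{\mathfrak m})$ preserves flatness for every maximal ideal $\mathfrak m\supseteq\mathfrak a$.*

The sufficiency of (3) is in the line of the earlier criteria. The new points in Theorem D are its necessity and the local criterion (4).

In §5 we apply Theorem D to all finitely generated ideals in finitely presented algebras over one-dimensional Prüfer domains. In §6 we extend the Yekutieli–Positselski characterization for adic flatness to arbitrary ideals. In §7 we show that (R) and (D) are independent and that Theorem D fails without coherence. Section 8 answers two questions from [Ye].

The use of test modules is modelled on Chase's theorem on products of flat modules [Ch]. The construction of a flat module from a chain is modelled on Bass's argument for perfect rings [Ba].

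## 2. Completed tensor products

Elements of the right module $A^r$ are columns, and matrices act on the left. For a submodule $L\subseteq A^r$ and a left module $X$, write $LX\subseteq X^r$ for the image of $L\otimes_AX$. We use three standard facts.

* *Equational criterion.* $X$ is flat if and only if, whenever $\varphi$ is a row and $y\in X^r$ satisfies $\varphi y=0$, there is a matrix $\psi$ with $\varphi\psi=0$ and $y\in\psi X^s$. For flat $X$ this holds for every matrix $\varphi$.
* Tensoring with a flat module commutes with finite intersections of submodules.
* A short exact sequence of inverse sequences stays exact in the limit if its first term is Mittag-Leffler.

Let $(M_n)$ be a flat adic system, and denote its limit by $\widehat M$. The projections $\widehat M\to M_n$ are surjective. If $(c_j)$ is null in $\widehat A^{\,r}$ and $m_j\in\widehat M$, then $\sum_j c_jm_j$ defines an element of $\widehat M^{\,r}$, because the sum is finite in each $M_n^r$.

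For a right module $E$, consider the natural map
$$\alpha_E:E\otimes_A\widehat M\longrightarrow T(E):=\varprojlim_n\,(E\otimes_AM_n).$$
If $P$ is free, $\alpha_P$ is injective, as one sees coordinatewise.

**Lemma 2.1.** *Let $\varphi:A^r\to E$ be surjective with kernel $K$. Then $\alpha_E$ is surjective. An element $y\in\widehat M^{\,r}$ maps to zero in $T(E)$ if and only if $y=\sum_jk_jm_j$, where $m_j\in\widehat M$, $k_j\in K$, and $(k_j)$ is null in $A^r$.*

*Proof.* The sequences
$$0\to KM_n\to M_n^r\to E\otimes M_n\to0$$
are exact, and the maps $KM_{n+1}\to KM_n$ are surjective. So $\widehat M^{\,r}\to T(E)$ is surjective with kernel $\varprojlim KM_n$. This proves the first assertion and the "if" part.

Conversely, let $y\in\varprojlim KM_n$. We construct elements $z_n\in(K\cap A^r\mathfrak a^n)\widehat M$ such that $y-\sum_{i<n}z_i$ vanishes in $M_n^r$. There is nothing to check for $n=0$, since $M_0=0$.

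Given $z_0,\dots,z_{n-1}$, the image of $y-\sum_{i<n}z_i$ in $M_{n+1}^r$ lies in
$$KM_{n+1}\cap(A^r\mathfrak a^n)M_{n+1}=(K\cap A^r\mathfrak a^n)M_{n+1}.$$
This equality holds because $M_{n+1}$ is flat over $A_{n+1}$, and the images of $K$ and $A^r\mathfrak a^n$ in $A_{n+1}^r$ intersect in the image of $K\cap A^r\mathfrak a^n$. Lift the element to $z_n\in(K\cap A^r\mathfrak a^n)\widehat M$.

Now $y=\sum z_n$. Writing each $z_n$ as a finite sum gives the required series. ∎

A *null chain* in a free right module $P$ is a sequence of finitely generated submodules $E=E_0,E_1,\dots$ such that
$$E_n\subseteq P\mathfrak a^n,\qquad E_{n+1}\subseteq E_n+E\mathfrak a^n .$$
All its terms lie in $E$. The chain *tends to zero in* a submodule $E'\supseteq E$ if, for each $c$, we have $E_n\subseteq E'\mathfrak a^c$ for all large $n$.

The next two lemmas show that null chains account exactly for the kernel of $T(E)\to T(P)$.

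**Lemma 2.2.** *Let $E\subseteq P$ be finitely generated and $\xi\in\ker(T(E)\to T(P))$. There is a null chain with $E_0=E$ such that $\xi$ vanishes in $T(E')$ whenever the chain tends to zero in $E'$.*

*Proof.* Write $\xi=(\xi_n)$. We construct the chain so that $\xi_n$ comes from $E_n\otimes M_n$. Start with $E_0=E$.

Given $E_n$, put $G=E_n+E\mathfrak a^n$. Consider the exact sequence of right $A_{n+1}$-modules
$$0\to\frac{G\cap P\mathfrak a^{n+1}}{E\mathfrak a^{n+1}}\to\frac{E}{E\mathfrak a^{n+1}}\to\frac EG\oplus\frac{P}{P\mathfrak a^{n+1}}.$$
It stays exact after tensoring with $M_{n+1}$. Since the system is adic,
$$(E/G)\otimes M_{n+1}=(E/E_n)\otimes M_n,$$
and $\xi_{n+1}$ vanishes there by induction. It vanishes in $P\otimes M_{n+1}$ by hypothesis. Hence $\xi_{n+1}$ is a finite sum $\sum e_i\otimes m_i$ with $e_i\in G\cap P\mathfrak a^{n+1}$. Let $E_{n+1}$ be generated by these $e_i$.

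If $n\ge c$ and $E_n\subseteq E'\mathfrak a^c$, then $\xi_c$ comes from $E_n\otimes M_c$, which maps to zero in $E'\otimes M_c$. This proves the assertion. ∎

**Lemma 2.3.** *Let $(E_n)$ be a null chain in $P$, with $E=E_0$. There are a countably presented flat module $M$ and, for the system induced by $M$, an element $\xi\in\ker(T(E)\to T(P))$ with the following property. If $E\subseteq E'\subseteq P$ and $\xi$ vanishes in $T(E')$, then the chain tends to zero in $E'$.*

*Proof.* Let $e_n$ be a row of $d_n$ generators of $E_n$. Choose matrices $u_n\in A^{d_n\times d_{n+1}}$ with
$$e_{n+1}\equiv e_nu_n\pmod{E\mathfrak a^n}.\tag{2.1}$$
Let $M$ be the direct limit of the free left modules $A^{1\times d_n}$ along right multiplication by the $u_n$. It is flat and countably presented. For every right module $Y$,
$$Y\otimes M/\mathfrak a^cM=\varinjlim_n\,(Y/Y\mathfrak a^c)^{1\times d_n}.$$

By (2.1), the rows $e_n$ with $n\ge c$ all define the same element $\xi_c\in E\otimes M/\mathfrak a^cM$. These elements are compatible and define $\xi\in T(E)$. Since $E_c\subseteq P\mathfrak a^c$, the image of $\xi$ in $T(P)$ is zero.

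Suppose $\xi_c$ vanishes in $E'\otimes M/\mathfrak a^cM$. Then $e_cu_c\cdots u_{n-1}\equiv0\pmod{E'\mathfrak a^c}$ for all large $n$. By (2.1), this says that $E_n\subseteq E'\mathfrak a^c$. ∎

## 3. The criterion

We prove a more precise form of Theorem A that treats one Tor functor at a time. Let $J$ be any submodule of a free right module $P$ of any rank. Consider the following conditions.

> **(R$_J$)** For every $\varphi:A^r\to J$ and every null sequence $(k_j)$ in $A^r$ lying in $\ker\varphi$, there are an extension $\varphi':A^{r'}=A^r\oplus A^{r'-r}\to J$ of $\varphi$, a matrix $\psi\in A^{r'\times s}$ with $\varphi'\psi=0$, and a null sequence $(c_j)$ in $\widehat A^{\,s}$, such that $(k_j,0)=\psi c_j$ in $\widehat A^{\,r'}$.

> **(D$_J$)** Every null chain in $P$ with $E_0\subseteq J$ tends to zero in some finitely generated $E'$ with $E_0\subseteq E'\subseteq J$.

**Theorem 3.1.** *The following are equivalent.*

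1. *$\operatorname{Tor}_1^A(P/J,\widehat M)=0$ for the limit $\widehat M$ of every flat adic system.*
2. *$\operatorname{Tor}_1^A(P/J,\widehat M)=0$ for every countably presented flat module $M$.*
3. *Conditions* (R$_J$) *and* (D$_J$) *hold.*

*Proof.* The Tor group is the kernel of $J\otimes\widehat M\to P\otimes\widehat M$. The implication (1)⇒(2) is clear.

**(2)⇒(3).** Let $M$ be countably presented and flat. We first observe:

(∗) If $E\subseteq J$ is finitely generated and $\tau\in E\otimes\widehat M$ vanishes in $T(P)$, then $\tau$ vanishes in $E'\otimes\widehat M$ for some finitely generated $E'$ with $E\subseteq E'\subseteq J$.

Indeed, $\tau$ vanishes in $P\otimes\widehat M$ because $\alpha_P$ is injective. It therefore vanishes in $J\otimes\widehat M$ by (2), and tensor products commute with direct limits.

To prove (D$_J$), take $M$ and $\xi$ from Lemma 2.3. By Lemma 2.1, $\xi=\alpha_E(\tau)$ for some $\tau$. By (∗), $\xi$ vanishes in $T(E')$ for some finitely generated $E'\subseteq J$ containing $E$. So the chain tends to zero in $E'$.

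To prove (R$_J$), let $M$ be free of countable rank. Then $\widehat M$ is the module of null sequences in $\widehat A$, so $(k_j)$ defines an element $y\in\widehat M^{\,r}$. Put $E=\varphi(A^r)$. By Lemma 2.1, $(\varphi\otimes1)y$ vanishes in $T(E)$, hence in $T(P)$. Choose $E'$ by (∗), and extend $\varphi$ to a surjection $\varphi':A^{r'}\to E'$.

Right exactness of the tensor product gives $(y,0)\in(\ker\varphi')\widehat M$. Thus $(y,0)=\psi c$ with $\varphi'\psi=0$ and $c=(c_j)\in\widehat M^{\,s}$. Comparing $j$-th coordinates proves (R$_J$).

**(3)⇒(1).** Represent an element of the Tor group by $\tau\in E\otimes\widehat M$, with $E\subseteq J$ finitely generated. Then $\alpha_E(\tau)$ vanishes in $T(P)$. By Lemma 2.2 and (D$_J$), we may enlarge $E$ so that $\alpha_E(\tau)=0$.

Choose a surjection $\varphi:A^r\to E$ and write $\tau=(\varphi\otimes1)y$. By Lemma 2.1, $y=\sum k_jm_j$ for a null sequence $(k_j)$ lying in $\ker\varphi$. With $\varphi',\psi,c_j$ as in (R$_J$), we get
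$$(y,0)=\psi\Big(\sum_jc_jm_j\Big).$$
Since $\varphi'\psi=0$, the element $\tau$ vanishes in $J\otimes\widehat M$. ∎

**Proof of Theorem A.** A left module $X$ is flat if and only if $\operatorname{Tor}_1^A(A/J,X)=0$ for all finitely generated right ideals $J$. By Theorem 3.1, it remains to compare (R) and (D) with (R$_J$) and (D$_J$) for these $J\subseteq P=A$.

Clearly (R) implies every (R$_J$), and (D) implies every (D$_J$). Conversely, (D) follows by taking $J=E_0$. For (R), take $J=\varphi(A^r)$ and obtain $\varphi'$ and $\psi$ from (R$_J$). Since $\varphi$ maps onto $J$, there is a retraction $\rho:A^{r'}\to A^r$ with $\varphi\rho=\varphi'$. The matrix $\rho\psi$ then satisfies (R). ∎

These proofs remain valid if the powers $\mathfrak a^n$ are replaced by any descending sequence of two-sided ideals beginning with $A$.

**Lemma 3.2.** *If $\mathfrak a$ is finitely generated as a right ideal, then* (D) *and* (D′) *are equivalent.*

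*Proof.* Clearly (D) implies (D′). Assume (D′), and let $(E_n)$ be as in (D). The right ideals $J_n=E_n+E\mathfrak a^n$ are finitely generated and descending, with $J_0=E$ and $J_n\subseteq\mathfrak a^n$. Applying (D′) to the tail $J_m\supseteq J_{m+1}\supseteq\cdots$ gives an $m'$ with $J_{m'}\subseteq J_m\mathfrak a$. After $c$ such steps we get $E_n\subseteq J_n\subseteq E\mathfrak a^c$ for all large $n$. ∎

## 4. The role of the Artin–Rees property

Call a submodule $L\subseteq A^r$ *Artin–Rees* if for each $c$ there is an $n$ with $L\cap A^r\mathfrak a^n\subseteq L\mathfrak a^c$.

**Lemma 4.1.** *Under the hypothesis of Theorem B, every submodule of $A^r$ is Artin–Rees. In the setting of Theorem D, condition (3) implies that every finitely generated submodule of $A^r$ is Artin–Rees.*

*Proof.* Applying the hypothesis successively to $J,J\mathfrak a,J\mathfrak a^2,\dots$ shows that $J\subseteq A$ is Artin–Rees. Here $J$ is any right ideal in the first case and any finitely generated ideal in the second.

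Since
$$\operatorname{Tor}_1^A(A^r/L,A_n)=(L\cap A^r\mathfrak a^n)/L\mathfrak a^n,$$
$L$ is Artin–Rees exactly when this inverse sequence is pro-zero. The class of modules $N$ for which $(\operatorname{Tor}_1^A(N,A_n))_n$ is pro-zero is closed under extensions. Finally, $A^r/L$ has a finite filtration with quotients of the form $A/J$. In the second case these $J$ are finitely generated, by coherence. ∎

**Proof of Theorem B.** Condition (D) holds because $E_n\subseteq E\cap\mathfrak a^n$ and $E$ is Artin–Rees.

For (R), let $L\subseteq\ker\varphi$ be generated by the null sequence $k_1,k_2,\dots$. Since $L$ is Artin–Rees, $k_j\in L\mathfrak a^{n_j}$ for some integers $n_j\ge0$ tending to infinity. Choose $s$ with $n_j\ge1$ for $j>s$, and let $\psi$ have columns $k_1,\dots,k_s$. Then $L=\psi A^s+L\mathfrak a$, so
$$L\mathfrak a^n=\psi(A^s\mathfrak a^n)+L\mathfrak a^{n+1}\qquad(n\ge0).$$
Successive approximation gives $k_j=\psi c_j$ in $\widehat A^{\,r}$, where $c_j=\sum_{n\ge n_j}c_{j,n}$ and $c_{j,n}\in A^s\mathfrak a^n$. The sequence $(c_j)$ is null. Now apply Theorem A. ∎

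**Proof of Theorem C.** Put $U=A^{\mathbb N}/A^{(\mathbb N)}$ and $U'=\widehat A^{\,\mathbb N}/\widehat A^{\,(\mathbb N)}$. As $\mathfrak a$ is finitely generated, reduction modulo $\mathfrak a^n$ commutes with products, and $\widehat A/\mathfrak a^n\widehat A=A_n$ by [Ye, Theorem 0.2]. Hence
$$U/\mathfrak a^nU=U'/\mathfrak a^nU'=A_n^{\mathbb N}/A_n^{(\mathbb N)}.\tag{4.1}$$

**(1)⇒(2).** The module $\widehat A^{\,\mathbb N}$ is the limit of the flat tower $A_n^{\{0,\dots,n\}}$, so it is flat. The module $U'$ is a direct limit of copies of it, so $U'$ is flat. By (1) and (4.1), $\widehat U=\widehat{U'}$ is flat.

**(2)⇒(3).** The sequence $(x_j)$ defines an element $x\in\widehat U^{\,r}$, and $\varphi x=0$ by (4.1). Flatness gives $x\in\psi\widehat U^{\,s}$ with $\varphi\psi=0$. Projecting to $U/\mathfrak a^cU$ gives (3).

**(3)⇒(1).** First, for any matrix $\psi\in A^{r\times s}$ and any $c$,
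$$\psi^{-1}(\mathfrak a^nA^r)\subseteq\ker\psi+\mathfrak a^cA^s\quad\text{for all large }n.\tag{4.2}$$
Otherwise we could choose a counterexample for each $n$, and this sequence would contradict (3) for the matrix $\psi$.

Let $(M_n)$ be a flat tower with limit $X$. Let $\varphi y=0$, where $\varphi$ is a row and $y=(y_n)\in X^r$. By flatness of $M_n$, each $y_n$ is a finite sum $\sum_ix_{n,i}m_{n,i}$ with $x_{n,i}\in A^r$, $\varphi x_{n,i}\in\mathfrak a^n$ and $m_{n,i}\in M_n$. List the $x_{n,i}$ in order of increasing $n$ and apply (3). We obtain $\psi$ with $\varphi\psi=0$. Projecting $y_n$ to $M_c^r$ for large $n$ shows that $y_c\in\psi M_c^s$ for every $c$.

Let $Z_n$ be the kernel of $\psi$ on $M_n^s$. Flatness gives $Z_n=\psi^{-1}(\mathfrak a^nA^r)M_n$. By (4.2), its image in $M_c^s$ is $(\ker\psi)M_c$ for all large $n$. Thus $(Z_n)$ is Mittag-Leffler, and $X^s\to\varprojlim\psi M_n^s$ is surjective. So $y\in\psi X^s$, and $X$ is flat. ∎

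**Proof of Theorem D.** The implication (2)⇒(1) is clear.

For (1)⇒(3), the ideals $E_n=J\cap\mathfrak a^n$ are finitely generated by coherence. Apply (D) to them.

For (3)⇒(2), we verify condition (3) of Theorem C. By coherence, $\ker\varphi=\psi A^s$ for some $\psi$. By Lemma 4.1, $\varphi A^r$ is Artin–Rees. So $\varphi x_j\in\varphi(\mathfrak a^cA^r)$ for all large $j$, as required.

It remains to show that (3) holds for $A$ if and only if it holds for the coherent rings $A_{\mathfrak m}$ with $\mathfrak m\supseteq\mathfrak a$. It clearly passes to every localization. Conversely, the modules
$$Q_n=\big((J\cap\mathfrak a^n)+\mathfrak aJ\big)/\mathfrak aJ$$
are finitely generated and descending. Their supports form a descending sequence of closed subsets of $V(\mathfrak a)$. The local hypothesis says that no maximal ideal lies in all of them. By quasi-compactness, some $Q_n$ is zero. ∎

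## 5. Algebras over Prüfer domains

**Corollary 5.1.** *Let $V$ be a Prüfer domain. Then $\dim V\le1$ if and only if $(A,\mathfrak a)$ preserves flatness for every finitely presented commutative $V$-algebra $A$ and every finitely generated ideal $\mathfrak a$.*

Examples of such $V$ are the ring of all algebraic integers and $\mathcal O_{\mathbb C_p}$.

We use two known facts. Finitely presented algebras over a Prüfer domain are coherent [Gl, §7.3]. If $V$ is a valuation ring, a finite $V[x_1,\dots,x_d]$-module that is flat over $V$ is finitely presented [SP, Tag 053E].

The next lemma rests on the flattening sequences of Gabber and Ramero [GR, §14.7]. We include a direct proof and claim no novelty for it. A module has *bounded $f$-torsion* if a single power of $f$ kills all its $f$-power torsion. This property passes to submodules and extensions.

**Lemma 5.2.** *Let $(V,\mathfrak m,\kappa)$ be a valuation ring of rank one, and let $S=V[x]$ with $x=(x_1,\dots,x_d)$. Every finitely presented $S$-module $N$ has bounded $f$-torsion for every $f\in S$.*

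*Proof.* The quotient of $N$ by its $V$-torsion submodule is finitely presented. It embeds in a finite module over the noetherian ring $\operatorname{Frac}(V)[x]$, so it has bounded $f$-torsion. The $V$-torsion submodule is finitely presented by coherence. We may therefore assume that $N\ne0$ and $\pi N=0$ for some nonzero $\pi\in\mathfrak m$.

The maximal ideal of $V/\pi$ is nil. Take the subring of $V/\pi$ generated by the coefficients of $f$ and of a presentation of $N$, and localize it at the contraction of that ideal. This gives an artinian local subring $(R,\mathfrak n)$ of $V/\pi$ and a finite $R[x]$-module $N_0$ with $N=N_0\otimes_RV/\pi$.

Lifting a basis of $N_0/\mathfrak nN_0$ gives an $R$-module presentation $N_0=R^{(X)}/H_0$ with $H_0\subseteq\mathfrak nR^{(X)}$. Let $\mathfrak c\subseteq\mathfrak n$ be generated by all coordinates of elements of $H_0$.

Base change gives $N=V^{(X)}/H$. The coordinates of elements of $H$ generate the preimage in $V$ of $\mathfrak c(V/\pi)$. This ideal is finitely generated, so it equals $bV$ with $0\ne b\in\mathfrak m$. Thus $H=bH'$ with $H'\not\subseteq\mathfrak mV^{(X)}$, and $bN\cong V^{(X)}/H'$. It follows that the surjection $N\otimes_V\kappa\to(bN)\otimes_V\kappa$ induced by $b$ is not injective.

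Next,
$$N/bN=(N_0/\mathfrak cN_0)\otimes_{R/\mathfrak c}V/b,$$
and $N_0/\mathfrak cN_0$ is free over $R/\mathfrak c$. Filtering $V/b$ by the powers of $\mathfrak n$ gives a finite filtration of $N/bN$ by $R[x]$-submodules. Its quotients are direct sums of copies of the noetherian module $N_0/\mathfrak nN_0$. So $N/bN$ has bounded $f$-torsion.

The module $bN$ is again finitely presented and killed by $\pi$, so we can repeat the construction if it is nonzero. The fibres over $\kappa$ form a chain of proper quotients of a noetherian $\kappa[x]$-module. Hence the process reaches zero, and $N$ is a finite extension of modules with bounded $f$-torsion. ∎

*Proof of Corollary 5.1.* Suppose $\dim V\le1$. By the proof of Theorem D, its condition (3) is local. So we may assume that $V$ is a field, where the condition is classical, or a valuation ring of rank one.

Let $\mathfrak a=(f_1,\dots,f_l)$, let $J$ be finitely generated, and consider $Q=J/\mathfrak aJ\subseteq N=A/\mathfrak aJ$. By Lemma 5.2, some $f_1^{n_1}$ kills the $f_1$-power torsion of $N$. Since $f_1Q=0$, we get $Q\cap f_1^{n_1}N=0$. So $Q$ embeds in the finitely presented module $N/f_1^{n_1}N$. Repeating this, $Q$ embeds in $N/(f_1^{n_1},\dots,f_l^{n_l})N$. Hence $J\cap\mathfrak a^n\subseteq\mathfrak aJ$ for large $n$.

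If $\dim V\ge2$, choose primes $0\ne\mathfrak p\subsetneq\mathfrak q$ and $a\in\mathfrak q\setminus\mathfrak p$. Then $\mathfrak p\subseteq a^nV_{\mathfrak q}$ for all $n$. The $a$-adic completion of the flat module $V_{\mathfrak q}$ is nonzero and killed by $\mathfrak p$, so it is not flat. ∎

## 6. Adic flatness for arbitrary ideals

Here $A$ is commutative. We use [Ye, Theorem 0.3], which holds for every ideal. It says that $M$ is adically flat if and only if $M/\mathfrak aM$ is flat over $A/\mathfrak a$ and $\operatorname{Tor}_i^A(A/\mathfrak a,M)=0$ for $i>0$, and that in this case the induced adic system is flat.

**Theorem 6.1.** *For any ideal $\mathfrak a$, the following are equivalent.*

1. *The limit of every flat adic system is adically flat.*
2. *The completion of every adically flat module is adically flat.*
3. *The completion of every countably presented flat module is adically flat.*
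4. *For every ideal $\mathfrak b\supseteq\mathfrak a$, and one (equivalently, every) free resolution $P_\bullet$ of $A/\mathfrak b$, each $J=d(P_i)\subseteq P_{i-1}$ with $i\ge1$ satisfies* (R$_J$) *and* (D$_J$).

*Proof.* The implications (1)⇒(2)⇒(3) follow from the quoted result. Every torsion module is built from the modules $A/\mathfrak b$, $\mathfrak b\supseteq\mathfrak a$, by extensions and direct limits. So adic flatness can be tested on these. Since
$$\operatorname{Tor}_i^A(A/\mathfrak b,-)=\operatorname{Tor}_1^A(P_{i-1}/dP_i,-),$$
Theorem 3.1 gives (3)⇒(4)⇒(1). ∎

For finitely generated $\mathfrak a$, these conditions amount to weak proregularity, by [Ye] and [P2]. In particular they hold for finite regular sequences. For infinite regular sequences an additional hypothesis is needed.

**Proposition 6.2.** *Let $\mathfrak a$ be generated by a regular sequence $x_1,x_2,\dots$. If $A/\mathfrak a$ is coherent, the conditions of Theorem 6.1 hold. Without coherence, even $\widehat A$ can fail to be adically flat.*

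*Proof.* By passage to the limit from finite regular sequences, $\operatorname{gr}_{\mathfrak a}A=A_1[X_1,X_2,\dots]$. Filter the limit $\widehat M$ of a flat adic system by the kernels of its projections. This filtration is complete and separated, and flatness gives $\operatorname{gr}\widehat M=M_1[X_1,X_2,\dots]$.

Suppose $Q=F^0\supseteq F^1\supseteq\cdots$ is a complete separated filtration with $\mathfrak aF^n\subseteq F^{n+1}$, and $x\in\mathfrak a$ induces an injective map $X$ of degree one on $\operatorname{gr}Q$. Then the sequences
$$0\to Q/F^n\xrightarrow{\,x\,}Q/F^{n+1}\to Q/(xQ+F^{n+1})\to0$$
are exact. Taking limits shows that $x$ is injective on $Q$ and that $Q/xQ$ is complete and separated. Its graded module is $\operatorname{gr}Q/X\operatorname{gr}Q$.

Put $Q_N=\widehat M/(x_1,\dots,x_N)\widehat M$. By induction, $Q_N$ is complete and separated, $\operatorname{gr}Q_N=M_1[X_{N+1},\dots]$, and $x_{N+1}$ is injective on $Q_N$. The Koszul resolution gives $\operatorname{Tor}_i^A(A/(x_1,\dots,x_N),\widehat M)=0$ for $i>0$. In the direct limit, $\operatorname{Tor}_i^A(A_1,\widehat M)=0$.

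It remains to show that $\widehat M/\mathfrak a\widehat M=\varinjlim Q_N$ is flat over $A_1$. Given a row $\bar\varphi$ over $A_1$, coherence provides a matrix $\bar\psi$ with image $\ker\bar\varphi$. Lift them to $\varphi,\psi$ over $A$. For large $N$ the entries of $\varphi\psi$ lie in $(x_1,\dots,x_N)$, so
$$Q_N^s\xrightarrow{\psi}Q_N^r\xrightarrow{\varphi}Q_N$$
is a complex. Its graded complex is exact because $M_1$ is flat. By successive approximation, the complex itself is exact. Pass to the direct limit and apply the equational criterion.

For the last assertion, let $k$ be a field and $R=k\oplus W$, where $W^2=0$ and $W$ has basis $w_1,w_2,\dots$. Take $A=R[x_1,x_2,\dots]$ and $y=\sum_jw_jx_j^j\in\widehat A$. Then $w_1y=0$, and the annihilator of $w_1$ in $R$ is $W$. If $\widehat A/\mathfrak a\widehat A$ were flat over $R$, we would have
$$y\in(w_1,\dots,w_N,x_1,\dots,x_N)\widehat A$$
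for some $N$. The coefficient of $x_{N+1}^{N+1}$ rules this out. ∎

## 7. Sharpness

In all three examples the ring is commutative and the ideal is generated by a nonzerodivisor, so it is weakly proregular.

**Example 7.1: (D) does not imply (R).** Let $R=k\oplus W$ be as above, $A=R[t]$ and $\mathfrak a=(t)$. Take $\varphi=w_1$ and $k_j=w_jt^j$. If $\varphi\psi=0$, then $\psi\widehat A^{\,s}\subseteq W_0[[t]]$ for some finite-dimensional $W_0\subseteq W$. So (R) fails.

A finitely generated ideal $J$ is extended from a noetherian subring $A'=(k\oplus W_0)[t]$. As an $A'$-module, $A$ is the direct sum of $A'$ and copies of $k[t]$. The Artin–Rees lemma for these two finite $A'$-modules gives $J\cap\mathfrak a^n\subseteq\mathfrak aJ$ for large $n$. So (D′) holds.

**Example 7.2: (R) does not imply (D), and free modules do not suffice as tests.** Let $B=\prod_{i\ge0}\mathbb Z_p$, with the ideal $pB$. The kernel of a row over $\mathbb Z_p$ is a direct summand. Hence the kernel of a row $\varphi$ over $B$ is the image of an idempotent matrix $\psi$. So $B$ is coherent and satisfies (R). It is also complete.

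If $F$ is free and $y\in\widehat F^{\,r}$ satisfies $\varphi y=0$, then $y=\psi y$, as one checks coordinatewise. Thus *every completed free $B$-module is flat*.

Let $f=(p^i)_i$, and let $\epsilon_n$ be the characteristic function of $\{i\ge n\}$. The ideals $J_n=f\epsilon_nB$ descend and $J_n\subseteq p^nB$, but no $J_n$ lies in $pJ_0$. So (D′) fails, and some flat $B$-module has a non-flat completion.

**Example 7.3: the Artin–Rees property is not necessary.** Let $A=\mathbb Z_p+pB\subseteq B$ and $\mathfrak a=pA$. Since $p^{n+1}B\subseteq p^nA\subseteq p^nB$, the ring $A$ is complete. We claim that $(A,\mathfrak a)$ preserves flatness.

For $n\ge1$, the ring $A_n$ is local with nilpotent maximal ideal $pB/p^nA$. A flat module over such a ring is free, and any lift of a basis modulo the maximal ideal is a basis. Hence every flat adic system is induced by a free module $F$.

Let $\varphi$ be a row over $A$, and let $y\in\widehat F^{\,r}$ satisfy $\varphi y=0$. All but finitely many coordinates of $y$ lie in $pA^r$. So $y=y'+py''$, where $y'$ has finite support, $y''\in\widehat F^{\,r}$, and $\varphi y'=\varphi y''=0$. Clearly $y'\in(\ker\varphi)\widehat F$.

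Take the idempotent matrix $\psi$ over $B$ from Example 7.2. Then $py''=(p\psi)y''$, where $p\psi$ has entries in $A$ and $\varphi(p\psi)=0$. By the equational criterion $\widehat F$ is flat, which proves the claim.

On the other hand, $g=pf\in A$ is a nonzerodivisor. Let $\delta_n\in B$ be the $n$-th unit vector and put $x_n=p\delta_n$. Then $x_n\in A\setminus pA$, while $gx_n=p^{n+2}\delta_n\in p^nA$. Therefore
$$gA\cap\mathfrak a^n\not\subseteq\mathfrak a\cdot gA\quad\text{for every }n.$$
The same sequence violates condition (3) of Theorem C. So over this ring all flat adic systems have flat limits, but some flat tower does not. The conclusions of [Ye, Theorem 0.6(2)] and [SP, Tag 0912] thus hold for different classes of pairs $(A,\mathfrak a)$.

## 8. Two questions of Yekutieli

Question 1.6 of [Ye] asks whether every adic system is induced by a module. It is shown there that the answer is yes for finitely generated ideals. In general it is no. The example uses a series of the kind in [Ye0, Example 1.8].

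**Proposition 8.1.** *Let $k$ be a field, $A=k[x_1,x_2,\dots]$ and $\mathfrak a=(x_1,x_2,\dots)$. There is an adic system of cyclic modules that is not induced by any module.*

*Proof.* Let $S=k[x_2,x_3,\dots]$ and $\mathfrak b=(x_2,x_3,\dots)\subseteq S$. In the $\mathfrak b$-adic completion $\widehat S$, put $g=\sum_{i\ge2}x_i^i$. Let $M_n=S/\mathfrak b^n$, with $x_1$ acting as $g$. The surjective ring map $A\to M_n$ carries $\mathfrak a$ onto the image of $\mathfrak b$. So $(M_n)$ is an adic system.

Suppose it is induced by $M$. We get an $A$-linear map $\theta:M\to\widehat S$. Choose $m\in M$ mapping to $1\in M_2$, and put $u=\theta(m)$. Since $g$ vanishes in $M_2$, we have $x_1m\in\mathfrak a^2M$. Applying $\theta$ gives
$$gu\in g^2\widehat S+\sum_{2\le i<N}x_i\widehat S$$
for some $N\ge2$. Set all variables except $x_N$ equal to zero. Then $u$ becomes a unit of $k[[x_N]]$, and we obtain $x_N^N\in(x_N^{2N})$, a contradiction. ∎

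Theorem 6.2 of [Ye] proves the following statement in characteristic zero. The closing remark of that paper leaves positive characteristic open.

**Proposition 8.2.** *For every field $K$, the ring $K[[t_1,t_2]]$ is not flat over $A=K[[t_1]]\otimes_KK[[t_2]]$.*

*Proof.* Let $F$ be the prime field. By cardinality, some $f\in F[[t]]$ is transcendental over $F(t)$. It remains transcendental over $K(t)$, since $K\otimes_FF[[t]]\to K[[t]]$ is injective.

The ring $A/(t_1-t_2)=K[[t]]\otimes_{K[t]}K[[t]]$ is flat over $K[t]$. It therefore embeds in its localization $K((t))\otimes_{K(t)}K((t))$. The latter is flat over the two-variable polynomial ring $K(t)[f]\otimes_{K(t)}K(t)[f]$. Hence $v=f(t_1)-f(t_2)$ acts injectively on $A/(t_1-t_2)$.

Flatness would make $v$ act injectively on $K[[t_1,t_2]]/(t_1-t_2)=K[[t]]$. But there it acts as zero. ∎
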